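\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Mn}{{\cal M}_n(\F)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf A change of variables and the variance conjecture\\ for the operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Vritsiou proved that the unit ball of the operator norm satisfies the variance conjecture, with a matching lower bound, in the spaces of real, complex or quaternionic square matrices and in their subspaces of self-adjoint matrices. We give a short proof which treats the six cases together. For small $t$, the map $T\mapsto T+t(T-TT^\ast T)$ is a bijection of the ball, so its Jacobian has mean $1$, and both bounds come from the coefficients of $t$ and $t^2$ in this identity. The proof requires neither the joint density of the eigenvalues nor any Selberg-type integral.
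\end{abstract}

\section{Introduction}

This note is concerned with the fluctuations of the Euclidean norm on the unit ball of the operator norm. Given a centred convex body $K$ in a $d$-dimensional Euclidean space, set
\[
\sigma_K^2:=d\,\frac{\Var_K\bigl(\|x\|_2^2\bigr)}{\bigl(\EE_K\|x\|_2^2\bigr)^2},
\]
where $x$ is uniformly distributed in $K$. This quantity does not change when $K$ is dilated. The variance conjecture, which goes back to Anttila, Ball and Perissinaki \cite{ABP} and to Bobkov and Koldobsky \cite{BK}, predicted an absolute upper bound for $\sigma_K^2$ whenever $\Cov(K)$ is a multiple of the identity. Its generalised form, for arbitrary centred bodies, reads
\begin{equation}\label{eq:gen}
\Var_K\bigl(\|x\|_2^2\bigr)\ls C\,s_{\max}[\Cov(K)]\;\EE_K\|x\|_2^2 .
\end{equation}

Let $\F$ be ${\mathbb R}$, ${\mathbb C}$ or ${\mathbb H}$. We regard the space $\Mn$ of $n\times n$ matrices over $\F$ as a real Euclidean space, with the Hilbert--Schmidt norm $\|\cdot\|_2$. Our aim is a simple proof of the main theorem of \cite{V}.

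\begin{theorem}[Vritsiou]\label{thm:main}
There are absolute constants $C_1,C_2>0$ with the following property. If $n\gs1$, if $E$ is $\Mn$ or its subspace of self-adjoint matrices, and if $B_E$ is the unit ball of the operator norm in $E$, then
\[
C_1\ls\sigma_{B_E}^2\ls C_2 .
\]
\end{theorem}

\begin{remark}
By scale invariance, the same holds for the dilate of $B_E$ of volume $1$, which is the body used in \cite{V}. The upper bound gives \eqref{eq:gen} for $B_E$, because $\EE_K\|x\|_2^2\ls d\,s_{\max}[\Cov(K)]$.
\end{remark}

The earlier proofs begin by passing to the joint density of the singular values or eigenvalues. Radke and Vritsiou \cite{RV}, building on \cite{KMP} and \cite{GP}, integrated by parts against this density and settled the cases of $\Mn$ and of Hermitian matrices. In \cite{V} the cases of $\Mn$ are derived from Aomoto's extension \cite{Aomoto} of the Selberg integral. The three self-adjoint cases are derived there, one at a time, from Kadell's integral formula for Jack polynomials. In both computations the variance is what remains after terms of order $n^2$ and $n$ have cancelled. For the $p$-Schatten balls of self-adjoint matrices with $3<p<\infty$, Dadoun, Fradelizi, Gu\'edon and Zitt \cite{DFGZ} showed that $\sigma^2\to(p-2)^2/(2p^2)$, using fluctuation theorems for $\beta$-ensembles.

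The general conjectures have since been resolved. Klartag and Lehec \cite{KL} proved the variance conjecture, Chen and Klartag \cite{CK} gave another proof with the sharp constant, and Bizeul, Klartag and Lehec \cite{BKL} presented a proof of the KLS conjecture, which contains \eqref{eq:gen}. These much deeper results imply the upper bound in Theorem \ref{thm:main} once $\Cov(B_E)$ is known to be well conditioned. They do not give the lower bound, which is false for general bodies: the Euclidean ball has $\sigma^2=4/(d+4)$.

\medskip

We work directly in $E$. Let $A$ be the derivative of the map $T\mapsto T-TT^\ast T$. A change of variables shows that $\EE\det({\rm Id}+tA)=1$, and hence that
\[
\EE\tr A=0\qquad\hbox{and}\qquad \Var(\tr A)=\EE\tr(A^2).
\]
Up to a negligible term, $\tr A$ is an affine function of $\|T\|_2^2$. On the other hand, $\tr(A^2)$ is a sum of squares of bounded numbers, so its order of magnitude can be read off without any cancellation.

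The ingredients have well-known sources. Exploiting the fact that $\int\det({\rm Id}+tA)$ is a polynomial in $t$ is the device of Milnor \cite{Milnor} and Rogers \cite{Rogers} in their proofs of the hairy ball and Brouwer theorems. The identity $\EE\tr A=0$ is a matrix form of the integration by parts in \cite{Aomoto,KMP,GP,RV}, and of the loop equations of random matrix theory, which are also obtained by perturbing the variables (see Johansson \cite{Johansson}). The second identity is a relative of the integrated Bochner formula. What we add is the observation that, with this vector field, the second identity gives both sides of Theorem \ref{thm:main}.

\smallskip

Section \ref{sec:prelim} contains the two lemmas we need, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. In Section \ref{sec:further}, which is not needed for that proof, the same lemmas give the limit of $\sigma_{B_E}^2$ and the almost isotropicity of $B_E$ in the self-adjoint cases.

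\section{Preliminaries and the key identity}\label{sec:prelim}

Put $\beta=\dim_{\mathbb R}\F$ and $d=\dim_{\mathbb R}E$. Thus $d=\beta n^2$ if $E=\Mn$, and $d=n+\beta n(n-1)/2$ in the self-adjoint case. Expectations and variances refer to a matrix $T$ uniformly distributed in $B_E$. We write $\tr$ and $\det$ for the trace and determinant of real-linear operators on $E$. The constants implied by $O(\cdot)$ and $\simeq$ are absolute.

The only facts about matrices that we quote are the singular value decomposition and the spectral theorem (for $\F={\mathbb H}$ see \cite{Zhang}). By these, every $T\in E$ can be written as
\[
T=U\Lambda W^\ast,\qquad \Lambda=\diag(x_1,\ldots,x_n),\quad x_i\in{\mathbb R},
\]
with $U,W$ unitary over $\F$, and with $W=U$ in the self-adjoint case. The operator norm of $T$ is $\max_i|x_i|$. In the self-adjoint case the $x_i$ are the eigenvalues of $T$. When $E=\Mn$ their signs are at our disposal, and we choose $x_i=(-1)^{i-1}s_i$, where $s_1\gs\cdots\gs s_n$ are the singular values. Set
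\[
X=\sum_{i=1}^nx_i^2=\|T\|_2^2,\qquad Y=\sum_{i=1}^nx_i .
\]

\subsection{Polynomial vector fields}

Call a real polynomial $g(x)=\sum_mc_mx^m$ \emph{admissible} if $g(1)=g(-1)=0$ and if, in the case $E=\Mn$, it is also odd. Associate with it the map
\[
G:E\to E,\qquad G(T)=\sum_mc_m\,\underbrace{TT^\ast TT^\ast\cdots}_{m\ {\rm factors}}\,,
\]
where the empty product is the identity matrix. For $U,W$ as above and all $S\in E$ we have
\begin{equation}\label{eq:equiv}
G(USW^\ast)=U\,G(S)\,W^\ast,\qquad\hbox{while}\qquad G(\Lambda)=\diag\bigl(g(x_1),\ldots,g(x_n)\bigr).
\end{equation}
Let $A_g=A_g(T):E\to E$ be the derivative of $G$ at $T$. Let $g[x,y]=\frac{g(x)-g(y)}{x-y}$, with $g[x,x]=g'(x)$. The following is a version of the Daleckii--Krein formula (see \cite[Chapter V]{Bhatia}).

\begin{lemma}\label{lem:spec}
The operator $A_g$ is diagonalisable. In the self-adjoint case its eigenvalues are
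\[
g[x_i,x_i]\quad\hbox{(once for each $i$)},\qquad g[x_i,x_j]\quad\hbox{($\beta$ times for each $i<j$)}.
\]
When $E=\Mn$, its eigenvalues are these together with
\[
g[x_i,-x_i]\quad\hbox{($\beta-1$ times for each $i$)},\qquad g[x_i,-x_j]\quad\hbox{($\beta$ times for each $i<j$)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, the map $H\mapsto UHW^\ast$ conjugates $A_g(\Lambda)$ to $A_g(T)$, so we may take $T=\Lambda$. Let $H\in E$ satisfy $H^\ast=\varepsilon H$ with $\varepsilon=\pm1$. The derivative in the direction $H$ of the product with $m$ factors is
\[
\sum_{a+b=m-1}\varepsilon^a\Lambda^aH\Lambda^b=\sum_{a+b=m-1}\Lambda^aH(\varepsilon\Lambda)^b,
\]
since $\varepsilon=-1$ occurs only for $E=\Mn$, where $m$ is odd. Hence $(A_gH)_{ij}=g[x_i,\varepsilon x_j]\,H_{ij}$. In particular, if $H\ne0$ is supported on the positions $(i,j)$ and $(j,i)$, it is an eigenvector with eigenvalue $g[x_i,\varepsilon x_j]$. For $i<j$ such matrices span a space of dimension $\beta$ for each sign $\varepsilon$. For $i=j$ the dimension is $1$ if $\varepsilon=1$ and $\beta-1$ if $\varepsilon=-1$. Finally, $E$ is the direct sum of these spaces (with $\varepsilon=1$ only, in the self-adjoint case).
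\end{proof}

\subsection{The change of variables}

\begin{lemma}\label{lem:key}
If $g$ is admissible, then $\EE\det({\rm Id}+tA_g)=1$ for every $t\in{\mathbb R}$. In particular,
\begin{equation}\label{eq:key}
\EE\tr A_g=0\qquad\hbox{and}\qquad\Var(\tr A_g)=\EE\tr(A_g^2).
\end{equation}
\end{lemma}

\begin{proof}
The expectation is a polynomial in $t$, so it suffices to treat small $|t|$. For such $t$, the function $x\mapsto x+tg(x)$ is strictly increasing on $[-1,1]$ and fixes $\pm1$, so it maps $(-1,1)$ onto itself. By \eqref{eq:equiv}, the map $\Phi(T)=T+tG(T)$ therefore sends the interior of $B_E$ onto itself. For small $|t|$ we also have $\sup_{B_E}\|tA_g\|<1$. Since $B_E$ is convex, $tG$ is then a strict contraction on $B_E$, so $\Phi$ is injective there, and its Jacobian is positive. Changing variables, we get
\[
\vol(B_E)=\int_{B_E}\det({\rm Id}+tA_g)\,dT .
\]
For \eqref{eq:key}, take expectations of the coefficients of $t$ and $t^2$ in
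\[
\det({\rm Id}+tA_g)=1+t\tr A_g+\tfrac{t^2}{2}\bigl((\tr A_g)^2-\tr(A_g^2)\bigr)+\cdots.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For each $E$, the variable $X$ is bounded, non-negative and not almost surely constant, so $0<\sigma_{B_E}^2<\infty$. We may therefore discard finitely many spaces and assume that $n$ is larger than a suitable absolute constant. As $d\simeq n^2$, it is enough to show that $\EE X\simeq n$ and $\Var X\simeq1$.

\medskip

\noindent\emph{Step 1: $\EE Y^4=O(1)$.} If $E=\Mn$, then $0\ls Y\ls s_1\ls1$ by our choice of signs. In the self-adjoint case take $g(x)=1-x^2$, so that $g[x,y]=-(x+y)$. By Lemma \ref{lem:spec}, the eigenvalues of $A_g$ lie in $[-2,2]$, and
\[
\tr A_g=-2Y-\beta(n-1)Y=-2dY/n .
\]
Apply Lemma \ref{lem:key} with $t=\mp1/n$, where $n\gs4$. Since $1+u\gs e^{u-u^2}$ for $|u|\ls\frac12$, we obtain
\[
1\gs\EE\exp\Bigl(\pm\frac{2d}{n^2}\,Y-\frac{4d}{n^2}\Bigr).
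\]
Here $n^2/2\ls d\ls2n^2$, so $\EE e^{|Y|}\ls2e^8$, and the claim follows.

\medskip

From now on $g(x)=x-x^3$ and $A=A_g$, so that $g[x,y]=1-x^2-y^2-xy$.

\medskip

\noindent\emph{Step 2: $\EE X\simeq n$.} We have $\sum_{i<j}(x_i^2+x_j^2)=(n-1)X$ and $\sum_{i<j}x_ix_j=\frac12(Y^2-X)$. Summing the eigenvalues in Lemma \ref{lem:spec} therefore gives
\begin{equation}\label{eq:trace}
\tr A=d-\lambda X-\gamma Y^2,\qquad
(\lambda,\gamma)=
\begin{cases}
\bigl(\beta n+3-\frac{3\beta}{2},\ \frac\beta2\bigr)&\hbox{in the self-adjoint case},\\[2pt]
\bigl(2\beta n+2-\beta,\ 0\bigr)&\hbox{if $E=\Mn$}.
\end{cases}
\end{equation}
In both cases $\lambda=2d/n+O(1)\simeq n$. Since $\EE\tr A=0$, Step 1 yields
\begin{equation}\label{eq:mean}
\lambda\,\EE X=d+O(1),\qquad\hbox{and so}\qquad\EE X=\frac n2+O(1).
\end{equation}

\medskip

\noindent\emph{Step 3: $\EE\tr(A^2)\simeq n^2$.} As $|g'|\ls2$ on $[-1,1]$, all eigenvalues of $A$ lie in $[-2,2]$, and thus $\tr(A^2)\ls4d$. For the lower bound, note that $g[x,y]^2\gs x^2y^2-2xy(1-x^2-y^2)$. Every $g[x_i,x_j]$ with $i\ls j$ occurs in the list of Lemma \ref{lem:spec}, so
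\[
2\tr(A^2)\gs\sum_{i,j=1}^ng[x_i,x_j]^2\gs X^2-2Y^2+4Y\sum_{i=1}^nx_i^3\gs X^2-6n|Y| .
\]
By Steps 1 and 2, $2\,\EE\tr(A^2)\gs(\EE X)^2-O(n)=n^2/4-O(n)$.

\medskip

\noindent\emph{Step 4: $\Var X\simeq1$.} By \eqref{eq:trace} and the triangle inequality in $L^2$, the standard deviations of $\lambda X$ and of $\tr A$ differ by at most $\gamma(\EE Y^4)^{1/2}=O(1)$. Hence \eqref{eq:key} and Step 3 give
\begin{equation}\label{eq:var}
\lambda\sqrt{\Var X}=\sqrt{\EE\tr(A^2)}+O(1)\simeq n .
\end{equation}
Since $\lambda\simeq n$, the theorem is proved. \qed

\section{The limiting constant and almost isotropicity}\label{sec:further}

One more vector field identifies the limit of $\sigma_{B_E}^2$. The value agrees with the one implicit in the computations of \cite{V}, and with the formula of \cite{DFGZ} as $p\to\infty$.

\begin{proposition}
In all six cases, $\sigma_{B_E}^2=\frac12+O(1/n)$.
\end{proposition}

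\begin{proof}
Keep $g(x)=x-x^3$ and $A=A_g$, and let $h(x)=x^3-x^5$. Then
\[
g[x,y]^2+h[x,y]=1-x^2-y^2+2x^2y^2-xy(1-x^2-y^2).
\]
By Lemma \ref{lem:spec}, $\frac1d\bigl(\tr(A^2)+\tr A_h\bigr)$ is within $O(1/n)$ of the average of this polynomial over the $n^2$ points $(x_i,x_j)$, or over the $2n^2$ points $(x_i,\pm x_j)$ if $E=\Mn$. The last term has average $O(|Y|/n)$. The other terms have average $1-2X/n+2X^2/n^2=\frac12+2(X/n-\frac12)^2$. Now take expectations. Since $\EE\tr A_h=0$, Steps 1, 2 and 4 give $\EE\tr(A^2)=d/2+O(n)$. It remains to insert this in \eqref{eq:var} and to use \eqref{eq:mean}.
\end{proof}

The next statement was obtained in \cite{V} for $\F={\mathbb R}$ and ${\mathbb C}$ by means of the Weingarten calculus. The argument below covers $\F={\mathbb H}$ as well.

\begin{proposition}
Let $E$ be the space of self-adjoint matrices over $\F$, with $n\gs2$. Then $\Cov(B_E)$ acts as the scalar $\frac{n}{4d}\bigl(1+O(1/n)\bigr)$ on the multiples of the identity matrix, and as the scalar $\frac{n}{2d}\bigl(1+O(1/n)\bigr)$ on the subspace $E_0$ of traceless matrices.
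\end{proposition}

\begin{proof}
The covariance operator is symmetric and commutes with unitary conjugations. It therefore preserves their common fixed space, which consists of the real multiples of the identity matrix, and its orthogonal complement $E_0$. Any of its eigenspaces in $E_0$ is invariant under conjugation, so it contains a non-zero traceless diagonal matrix. Permuting coordinates, we see that it contains all such matrices, and hence all of $E_0$. The two eigenvalues are thus $\EE Y^2/n$ and $(\EE X-\EE Y^2/n)/(d-1)$. Finally, \eqref{eq:key} with $g(x)=1-x^2$ reads
\[
(2d/n)^2\,\EE Y^2=\EE\bigl[4X+\beta(n-2)X+\beta Y^2\bigr].
\]
By Step 1 and \eqref{eq:mean} the right-hand side is $d+O(n)$, and both estimates follow.
\end{proof}

\end{document}
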